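\documentclass[12pt]{amsart}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{enumitem}

\numberwithin{equation}{section}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[equation]{Remark}
\newtheorem{Example}[equation]{Example}

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\CP{{\mathbb C\mathbb P}}
\def\ft{{\mathfrak t}}
\def\fh{{\mathfrak h}}
\def\Re{{\mathfrak R}}
\def\Im{{\mathfrak I}}
\def\tall{{\mathrm{tall}}}
\def\sh{{\mathrm{short}}}
\def\free{{\mathrm{free}}}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}

\title[Extending complexity one torus actions]{Extending complexity one torus actions to integrable systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

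\begin{abstract}
We determine which complexity one $T$-spaces with proper moment maps underlie integrable systems with well-behaved singular points. We prove that every such space, in every dimension, extends to an integrable system whose tall singular points are non-degenerate or parabolic. If its dimension is at most six, it also extends to an integrable system with connected fibers whose tall singular points are non-degenerate or ephemeral; this fails in every higher dimension. Finally, we give necessary and sufficient conditions, in terms of the Karshon--Tolman painting, for the existence of a non-degenerate extension and of a semitoric extension.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A basic question about a Hamiltonian torus action is whether its moment map can be completed to an integrable system with well-behaved singular points. For circle actions on compact symplectic four-manifolds, the following answers are known:
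\begin{enumerate}[label=(\arabic*)]
\item Karshon determined which actions extend to toric systems \cite{K};
\item Hohloch, Sabatini, Sepe and Symington determined which ones extend to semitoric systems (see \cite{HSS} and the account in \cite{HP}); and
\item Hohloch and Palmer proved that every action extends to a system whose singular points are non-degenerate or parabolic \cite{HP}.
\end{enumerate}

In higher dimensions the role of these circle actions is played by complexity one torus actions. Liu, Palmer and Tolman have announced an analog of (1); see \cite{L1,L2}. The remaining extension problems are among the open directions listed by Palmer in \cite[Section 7.4.2]{P}. They also arise from the work of Sepe and Tolman, who showed in \cite{ST1} that a large class of non-degenerate extensions have connected fibers. In \cite{ST2} they found actions that have no extension in this class, and enlarged the class by allowing ``ephemeral'' degenerate points. This leaves open which actions extend to a system in either class.

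In this paper we solve these problems. Theorem~\ref{thm:parabolic} is the analog of (3) and Theorem~\ref{thm:semitoric} is the analog of (2), both in all dimensions. Theorems~\ref{thm:connected} and~\ref{thm:criteria} identify the actions to which the results of \cite{ST1,ST2} can be applied.

We begin with some definitions. Let $T$ be an $(n-1)$-dimensional torus with Lie algebra $\ft$. A {\bf complexity one $\boldsymbol T$-space} is a connected $2n$-dimensional symplectic manifold $(M,\omega)$ with an effective $T$-action and a moment map $\Phi\colon M\to\ft^*$. We always assume that $\Phi$ is proper. An {\bf extension} of $M$ is a $T$-invariant smooth function $g\colon M\to\R$ such that $(\Phi,g)$ is regular on a dense set. Then $(\Phi,g)$ is an integrable system, and by the fibers and the singular points of the extension we mean those of $(\Phi,g)$.

A singular point is {\bf non-degenerate} if the moment map of its linearized action is a product of {\bf elliptic} blocks $\frac12|z|^2$, {\bf hyperbolic} blocks $\Im(z^2)$, and {\bf focus-focus} blocks $\big(\frac12(|z_0|^2-|z_1|^2),\Im(z_0z_1)\big)$. It has {\bf purely elliptic type} if all the blocks are elliptic; see \cite[Definition 1.2]{ST1}. An extension is {\bf semitoric} if all its singular points are non-degenerate and have no hyperbolic block \cite{VN,Wa}.

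A point $p\in M$, and the value $\Phi(p)$, are {\bf short} if the reduced space $\Phi^{-1}(\Phi(p))/T$ is a point, and {\bf tall} otherwise. The reduced space of the local model of a tall point $p$ is identified with $\C$ by an invariant monomial $P$, the {\bf defining monomial}; see Section~\ref{sec:local}. We call the degree $N$ of $P$ the {\bf degree} of $p$. A tall point is {\bf exceptional} if $N>1$.

\begin{Definition}\label{def:types}
Let $g$ be an extension and let $p$ be a tall point of degree $N$.
\begin{itemize}
\item The point $p$ is {\bf parabolic} if $N=1$ and there are local coordinates $(\Phi,x,y)$ on $M/T$, with $x(p)=y(p)=0$, in which
$$g=x^3+\lambda(\Phi)\,x\pm y^2+c(\Phi).$$
Here $\lambda$ and $c$ are smooth, $\lambda(\Phi(p))=0$, and $D_p(\lambda\circ\Phi)\ne0$.
\item The point $p$ is {\bf ephemeral} if $N>1$ and, on the reduced space of the local model, the Taylor terms of $g-g(p)$ of degree less than $N$ vanish, while the zero set of the term of degree $N$ is homeomorphic to $\R$.
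\end{itemize}
\end{Definition}

In dimension four the first notion is the usual one \cite{BGK,HP}. The second is \cite[Definition 1.9]{ST2}; its basic example is $g=\Im P$, which includes the $p\!:\!-q$ resonances and the Harvey--Lawson singularities. Our first two results are existence theorems.

\begin{Theorem}\label{thm:parabolic}
Every complexity one $T$-space with a proper moment map has an extension in which each tall singular point is non-degenerate or parabolic.
\end{Theorem}

This is not a genericity statement. An extension is an $(n-1)$-parameter family of functions on a surface, and for $n\geq3$ generic families can have swallowtails and worse singularities.

\begin{Theorem}\label{thm:connected}
Every complexity one $T$-space of dimension at most six with a proper moment map has an extension with connected fibers in which each tall singular point is non-degenerate or ephemeral. In every even dimension greater than six, there is a compact complexity one $T$-space that has no such extension.
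\end{Theorem}

For instance, the first claim applies to Tolman's six-dimensional example with no invariant K\"ahler structure \cite{To}.

\begin{Remark}
As in \cite{ST1,ST2}, these theorems impose no condition on the short points, which lie over the boundary of $\Phi(M)$; the extensions that we construct are degenerate there. Both existence statements become false in dimension six if the short points are required to be non-degenerate; see Examples~\ref{ex:fano} and~\ref{ex:flag}. In particular, the literal analog of (3) holds for all spaces without short points, but fails for a Fano threefold.
\end{Remark}

To describe the obstructions we recall an invariant of Karshon and Tolman \cite{KT2,KT3}. Let $M_\tall$ be the set of tall points, and set $\Delta_\tall:=\Phi(M_\tall)$ and $Q:=M_\tall/T$. The {\bf skeleton} $S\subset Q$ is the set of exceptional orbits. There are a closed orientable surface $\Sigma$ and a map $\varphi\colon Q\to\Sigma$ such that $(\Phi,\varphi)\colon Q\to\Delta_\tall\times\Sigma$ is a homeomorphism; we call $\varphi$ a {\bf trivialization}. A {\bf painting} is a continuous map $\varphi\colon S\to\Sigma$ such that $(\Phi,\varphi)$ is injective. It is a {\bf painting of $\boldsymbol M$} if it is homotopic, through paintings, to the restriction of a trivialization. The paintings of $M$ form a single class up to such homotopies and homeomorphisms of $\Sigma$.

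\begin{Definition}
A painting is {\bf adapted} to a Morse function $\mu\colon\Sigma\to\R$ if it sends each component of $S$ either to a single local extremum of $\mu$ or into the set of regular points of $\mu$. The components of the second kind are {\bf free}, and $S_\free$ denotes their union.
\end{Definition}

\begin{Theorem}\label{thm:criteria}
Let $M$ be a complexity one $T$-space with a proper moment map.
\begin{enumerate}[label=\rm(\arabic*)]
\item $M$ has an extension whose tall singular points are non-degenerate if and only if some painting of $M$ is adapted to a Morse function $\mu$ in such a way that every point of $S_\free$ has degree two.
\item If $\Sigma=S^2$, then $M$ has such an extension with connected fibers if and only if $\mu$ can be taken to be the height function.
\item If $\Sigma=S^2$, then $M$ has an extension with connected fibers whose tall singular points are non-degenerate or ephemeral if and only if some painting of $M$ is adapted to the height function.
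\end{enumerate}
\end{Theorem}

Our last theorem controls the short points as well.

\begin{Theorem}\label{thm:semitoric}
A complexity one $T$-space $M$ with a proper moment map has a semitoric extension if and only if $\Sigma=S^2$ and some painting of $M$ is adapted to the height function in such a way that
\begin{itemize}
\item every point of $S_\free$ has defining monomial $z_0z_1$, and
\item $S_\free$ is closed in $M/T$.
\end{itemize}
Moreover, if $M$ has a short point, then every extension all of whose singular points are non-degenerate is semitoric.
\end{Theorem}

Together, Theorems~\ref{thm:criteria}(1) and~\ref{thm:semitoric} decide exactly which complexity one spaces underlie an integrable system with only non-degenerate singular points.

\begin{Example}
In \cite[Example 1.11]{KT3} there is a compact six-dimensional space without short points whose skeleton is connected and contains points of degree three, and whose painting is an essential map to a torus. By Theorem~\ref{thm:criteria}(1) it has no non-degenerate extension. Hence parabolic points cannot be omitted from Theorem~\ref{thm:parabolic}.
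\end{Example}

The proofs rest on one construction. The quotient $Q$ is not naturally smooth along the skeleton. Karshon and Tolman use defining monomials as charts there \cite{KT1,KT2}, but charts coming from different local models need not be compatible. We first build an invariant function for which every exceptional orbit is an elliptic local minimum. Its normal forms then yield compatible charts, which turn $Q\to\Delta_\tall$ into a smooth surface bundle. Smooth functions on this bundle give extensions whose singular points we can read off. This reverses the method of \cite{ST1}, where a given extension is used to smooth one reduced space at a time. Theorem~\ref{thm:parabolic} then follows from the framed function theorem of Igusa, Lurie, and Eliashberg--Mishachev, and the other theorems reduce to questions about sections of the bundle.

\subsection*{Structure of the paper}
Section~\ref{sec:local} collects facts about local models and Hessians. In Section~\ref{sec:key} we construct the smooth structure on $Q$ and show how to lift functions. We prove Theorem~\ref{thm:parabolic} in Section~\ref{sec:parabolic}, Theorem~\ref{thm:criteria} in Section~\ref{sec:paintings}, Theorem~\ref{thm:connected} in Section~\ref{sec:connected}, and Theorem~\ref{thm:semitoric} in Section~\ref{sec:semitoric}.

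\section{Local models and wells}\label{sec:local}

In this section we review local models and single out a class of elliptic points that is preserved by positive linear combinations.

Fix a complexity one $T$-space $(M,\omega,\Phi)$ with $\Phi$ proper. The image $\Delta:=\Phi(M)$ is closed, convex and locally polyhedral, the fibers of $\Phi$ are connected, and $\Phi\colon M\to\Delta$ is open \cite{LMTW}. Let $p\in M$ have stabilizer $H$, of dimension $h$. A neighborhood of its orbit is isomorphic to a neighborhood of the orbit of $[1,0,0]$ in the {\bf local model}
$$Y=T\times_H(\fh^\circ\times\C^{h+1}),\qquad \Phi([t,\alpha,z])=\Phi(p)+\alpha+\Phi_H(z).$$
Here $\ft^*=\fh^\circ\oplus\fh^*$ and $\Phi_H(z)=\sum_i x_i\eta_i$, where $x_i:=\frac12|z_i|^2$ and the $\eta_i$ are the isotropy weights. The group $H$ acts on $\C^{h+1}$ as the kernel of a character $\lambda\mapsto\prod\lambda_i^{\xi_i}$ of $(S^1)^{h+1}$, and the linear relations among the $\eta_i$ are the multiples of $\xi\in\Z^{h+1}$. Thus the components of $\Phi_H$ are the functions $\langle b,x\rangle$ with $\langle b,\xi\rangle=0$. The torus $\widetilde T:=T\times_H(S^1)^{h+1}$ acts on $Y$, and its orbits are the level sets of $(\alpha,x)$. On a level set of $\Phi$, the vector $x$ moves along a line parallel to $\xi$. We use the following consequences; cf.\ \cite[Sections 5--7]{KT1} and \cite[Section 2]{ST1}.
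\begin{enumerate}[label=(L\arabic*),ref=(L\arabic*)]
\item\label{L1} The point $[t,\alpha,z]$ is short exactly if the numbers $\xi_i$ with $z_i=0$ take both signs. If it is tall, it is exceptional exactly if $\sum_{z_i=0}|\xi_i|>1$, and then these $|\xi_i|$ are the exponents of its defining monomial.
\item\label{L2} If $p$ is tall, we take $\xi\geq0$; the defining monomial is $P=\prod z_i^{\xi_i}$. The map $(\Phi,P)\colon Y/T\to\Phi(Y)\times\C$ is a homeomorphism, and $\Phi(Y)$ is the product of an affine space and an orthant. If $N=1$, then $H$ is connected and the invariant smooth functions are the smooth functions of $(\Phi,P)$.
\item\label{L3} If $p$ is short, then $\Phi_H$ is proper. Set $P_\pm:=\prod_{\pm\xi_i>0}z_i^{|\xi_i|}$. On a tall level set $x$ ranges over a segment, along which $|P_+/P_-|$ increases from $0$ to $\infty$. Hence $(\Phi,P_+/P_-)$ is a homeomorphism from $Y_\tall/T$ to $\Phi(Y_\tall)\times\CP^1$.
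\end{enumerate}

By \ref{L1} and \ref{L2}, the skeleton is closed in $Q$ and locally connected, the map $\Phi\colon S\to\Delta_\tall$ is proper and locally injective, and $Q\smallsetminus S$ is a smooth manifold with corners. The set $\Delta_\sh:=\Delta\smallsetminus\Delta_\tall$ is closed. If $p$ is short, then the smallest face of $\Delta$ containing $\Phi(p)$ agrees with $\Phi(p)+\fh^\circ$ near $\Phi(p)$, and so consists of short values there. Therefore $\Delta_\sh$ is a union of closed faces, and $\Delta_\tall$ is convex.

Let $g$ be an invariant smooth function. We say that $p$ is {\bf critical} if it is a critical point of $g$ modulo $\Phi$, that is, if $D_pg$ vanishes on $\ker D_p\Phi$. Short points and exceptional points are always critical, and points that are not critical have purely elliptic type \cite[Lemma 3.4]{ST1}. If $p$ is critical, let $\Hess_pg$ be the quadratic Taylor term of $z\mapsto g([1,0,z])$, taken modulo the components of $\Phi_H$. This is intrinsic: it is the quadratic form that $g-\langle\Phi,\zeta\rangle$ induces on the symplectic slice, for any $\zeta\in\ft$ with $D_pg=D_p\langle\Phi,\zeta\rangle$. The linearized action at $p$ has moment map $(\Phi_H,\Hess_pg)$. In particular, a critical point of degree one is non-degenerate exactly if it is a Morse critical point of the induced function on the reduced space.

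Let $g_\tau$ be a smooth family of invariant functions and let $\tau$ be a smooth function on $\ft^*$. Since $\Phi_H$ is quadratic, $p$ is critical for $g_{\tau\circ\Phi}$ exactly if it is critical for $g_{\tau(\Phi(p))}$, and then
\begin{equation}\label{eq:freeze}
\Hess_p\big(g_{\tau\circ\Phi}\big)=\Hess_p\big(g_{\tau(\Phi(p))}\big).
\end{equation}
In other words, functions of $\Phi$ may be treated as constants when computing Hessians.

\begin{Definition}
A tall critical point $p$ is a {\bf well} of $g$ if $\Hess_pg$ is positive on $\Phi_H^{-1}(0)\smallsetminus\{0\}$.
\end{Definition}

\begin{Lemma}\label{lem:well}
Every well has purely elliptic type. A short point $p$ has purely elliptic type exactly if $\Hess_pg\neq0$.
\end{Lemma}

\begin{proof}
Let $p$ be a well of degree $N$. By the description of the invariant polynomials in \cite[Lemma 2.14]{ST1}, $\Hess_pg$ has a representative $b|z|^2+\Re(aP^{2/N})$, where the second term is absent if $N>2$. If $N\leq2$, the ratio $|P|^{2/N}/|z|^2$ attains its maximum on $\Phi_H^{-1}(0)$, where the argument of $P$ is arbitrary. So in all cases this representative is positive definite. Its flow is then precompact and commutes with $H$, so we can diagonalize it together with $H$. It becomes $\langle b',x\rangle$ with $\langle b',\xi\rangle>0$, and together with the components of $\Phi_H$ it spans all the $x_i$.

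If $p$ is short, then $\eta_i+\eta_j\neq0$ for all $i,j$. Hence every invariant quadratic form is Hermitian and can be diagonalized together with $H$. The claim follows in the same way.
\end{proof}

Let $p$ be a critical point of purely elliptic type, and fix $b$ with $\langle b,\xi\rangle\ne0$. By \cite[Lemma 4.3]{ST1}, which is a local consequence of Eliasson's theorem \cite{E}, the identification with the local model can be chosen so that
$$g=F(\Phi,\langle b,x\rangle),\qquad\text{where }F\text{ is smooth and }\partial_2F\neq0 .$$
We call this a {\bf toric chart} for $g$. In a toric chart $g$ is strictly monotone along the lines parallel to $\xi$. The critical points are those where $z_i=0$ for some $i$ with $\xi_i\neq0$, and the tall ones are wells of $g$ or of $-g$, according to the sign of $\xi_i\langle b,\xi\rangle\,\partial_2F$.

\begin{Lemma}\label{lem:stable}
Let $p$ be a tall non-degenerate critical point of $g$.
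\begin{enumerate}[label=\rm(\arabic*)]
\item If $p$ has purely elliptic type or degree one, then the critical orbits near $p$ form a continuous local section of $Q\to\Delta_\tall$. They are all wells of $g$, all wells of $-g$, or all saddles of degree one.
\item Otherwise, $p$ has degree two. The critical points near $p$ are exactly the exceptional points, and none of them is a well of $\pm g$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Claim (1) follows from a toric chart or from the implicit function theorem. In case (2), \cite[Proposition 6.3]{ST1} and its proof show that either $P=z_0^2$ and $p$ has a hyperbolic block, or $P=z_0z_1$ and $p$ has a focus-focus block. Let $z'$ denote the variables that occur in $P$. Then $g$ is a smooth function of $z'$ and of the parameters $\alpha$ and $x_i$, $\xi_i=0$, and $d_{z'}g$ vanishes at $z'=0$. A point with $z'\neq0$ is critical exactly if $d_{z'}g=0$ in the first case, and exactly if $d_{z'}g\wedge d(x_0-x_1)=0$ in the second. For a hyperbolic or focus-focus block this equation has no solution $z'\neq0$. By homogeneity, it has no small solution $z'\neq 0$ for $g$ when the parameters are small. Finally, the Hessian in $z'$ takes both signs on $\Phi_H^{-1}(0)$, and this persists for small parameters.
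\end{proof}

\begin{Lemma}\label{lem:q}
There is an invariant smooth function $q$ on $M_\tall$ such that every exceptional point is a well of $q$.
\end{Lemma}

\begin{proof}
Fix a local model at $s\in S$. All of its exceptional points are wells of $|z|^2$. Let $\chi\geq0$ be an invariant function with compact support in the model that equals $1$ near $s$. Let $\lambda'\geq 0$ be a function on $\ft^*$ that is positive at $\Phi(s)$. Since $\Phi$ is injective on the skeleton of the model, if $\lambda'$ has small support then $\lambda:=\lambda'(\Phi)\chi$ agrees with a function of $\Phi$ near every point of $S$. Let $q$ be a locally finite sum of functions $\lambda|z|^2$ such that the sets $\{\lambda>0\}$ cover $S$, and apply \eqref{eq:freeze}.
\end{proof}

The next lemma lets us ignore the short points until Section~\ref{sec:semitoric}.

\begin{Lemma}\label{lem:flat}
Let $g$ be an invariant smooth function on $M_\tall$ whose critical set is nowhere dense. There is a positive smooth function $\kappa$ on $\ft^*\smallsetminus\Delta_\sh$ such that $\kappa(\Phi)g$, extended by zero, is an extension of $M$. A tall point is non-degenerate, parabolic or ephemeral for $\kappa(\Phi)g$ if it is so for $g$.
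\end{Lemma}

\begin{proof}
Let $\{\lambda_j\}$ be a partition of unity on $\ft^*\smallsetminus\Delta_\sh$ with compact supports. Each $\lambda_j(\Phi)g$ is smooth and compactly supported in $M$. If the numbers $\epsilon_j>0$ decrease quickly, then $\sum\epsilon_j\lambda_j(\Phi)g$ converges in $C^\infty(M)$. Set $\kappa:=\sum\epsilon_j\lambda_j$. Non-degeneracy is preserved by \eqref{eq:freeze}. At a parabolic point, rescale $x$ and $y$ by $\kappa^{1/3}$ and $\kappa^{1/2}$. Being ephemeral depends only on the restriction to the level set of $\Phi$, on which $\kappa(\Phi)$ is constant.
\end{proof}

\section{The key propositions}\label{sec:key}

In this section we make $Q$ into a smooth surface bundle, and then explain how to turn functions on this bundle into integrable systems.

Fix an invariant function $q$, defined near the exceptional points, for which they are all wells; see Lemma~\ref{lem:q}. In a toric chart at a point of $S$ we have $q=F(\Phi,|z|^2)$ with $\partial_2F>0$. Let $Z$ be the set of critical orbits of $q$ near $S$. In each toric chart $Z=\{P=0\}$, and $S\subseteq Z$.

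\begin{Proposition}\label{prop:smooth}
The smooth structure on $Q\smallsetminus S$ extends to a structure of manifold with corners on $Q$ with the following properties.
\begin{enumerate}[label=\rm(\arabic*)]
\item Near each $s\in S$ there are coordinates $(\Phi,w)$ such that, in a toric chart for $q$ centered at $s$, we have $w=vP$ for a nowhere zero smooth function $v$ of $(\Phi,|z|^2)$. On each fiber, $q$ is a function of $|w|$ with positive derivative for $w\ne0$.
\item Any two of these coordinate systems are locally related by $w'=c(\Phi)w$.
\item The map $M_\tall\to Q$ is smooth, and $\Phi\colon Q\to\Delta_\tall$ is a trivial smooth bundle whose fiber is a closed connected surface.
\end{enumerate}
\end{Proposition}

\begin{proof}
Cover $S$ by a locally finite family of toric charts
$$V_k=\{|\Phi-\Phi(s_k)|<\epsilon_k,\ |z|^2<\delta_k\},$$
with $\epsilon_k$ so small that every fiber of $\Phi$ in $V_k$ meets $\{|z|^2=\delta_k/2\}$. Let $P_k$ be the defining monomial of $V_k$. The circle $\widetilde T/T$ acts on $V_k/T$, and $P_k$ has weight one. This action is the Hamiltonian flow of $q$, rescaled on each of its orbits to have period one. Hence the actions agree on overlaps.

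Let $\mathcal O$ be the sheaf of complex-valued smooth functions on $\bigcup V_k$ that are invariant under $T$ and under this circle. By the theorems of Schwarz and Po\'enaru on smooth invariants and equivariants \cite{Sch,Po}, in a chart the sections of $\mathcal O$ are the smooth functions of $(\alpha,x)$, or equivalently of $(\Phi,q)$, and every $T$-invariant smooth function of weight one is the product of $P$ and a section of $\mathcal O$. Therefore
$$P_k=u_{kl}P_l\quad\text{on }V_k\cap V_l,\qquad u_{kl}\in\mathcal O .$$
Since $\{P_l\neq0\}$ is dense, the $u_{kl}$ form a multiplicative cocycle; in particular they are nowhere zero.

Let $\partial\colon\mathcal O\to\mathcal O$ be the derivative with respect to $q$ at fixed $\Phi$. Choose $\lambda_l\in\mathcal O$ with compact support in $V_l$ such that $\sum\lambda_l=1$ near $S$, and set
$$a_k:=\sum_l\lambda_l\,\frac{\partial u_{kl}}{u_{kl}}\in\mathcal O(V_k).$$
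Then $a_k-a_l=\partial u_{kl}/u_{kl}$ near $S$. Let $v_k\in\mathcal O(V_k)$ be the solution of $\partial v_k=-a_kv_k$ that equals $1$ where $|z|^2=\delta_k/2$, and set $w_k:=v_kP_k$. Then $\partial(v_ku_{kl}/v_l)=0$ near $S$. Hence locally $w_k=c_{kl}(\Phi)w_l$ with $c_{kl}$ smooth and nowhere zero.

Next we check that $(\Phi,w_k)$ is a chart near $Z$. On a fiber of $\Phi$ write $x=x^0+\tau\xi$, where $\tau\geq0$ and $\tau=0$ on $Z$. Then
$$\frac{d}{d\tau}\log|w_k|=\sum_{\xi_i>0}\frac{\xi_i^2}{2x_i}+O(1),$$
and this is positive for small $\tau>0$, locally uniformly in $\Phi$, because $x^0_i=0$ for some $i$ with $\xi_i>0$. Since $w_k$ has weight one, \ref{L2} implies that $(\Phi,w_k)$ is a homeomorphism from a neighborhood of $Z\cap V_k/T$ onto an open subset of $\Delta_\tall\times\C$, and a diffeomorphism off $Z$. At a point of $Z\smallsetminus S$ the function $w_k$ is a nowhere zero multiple of a single coordinate $z_i$, so $(\Phi,w_k)$ is a local diffeomorphism there as well. Thus these charts are compatible with each other and with $Q\smallsetminus S$. The argument that produced $u_{kl}$ applies to a toric chart centered at any point of $S$, so (1) and (2) hold.

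The functions $\Phi$ and $w_k$ are smooth on $M$, so $M_\tall\to Q$ is smooth. The map $Q\to\Delta_\tall$ is proper and is a projection in each chart. Patch the product connections by a partition of unity. Since $\Delta_\tall$ is convex, parallel transport along rays from an interior point is a smooth trivialization.
\end{proof}

Note that $Z=\{w=0\}$ is locally a smooth section of $Q\to\Delta_\tall$. By a {\bf cutoff} we mean a function $\lambda'(\Phi)\chi(|w|)\geq0$ with compact support in one of the above charts, where $\chi=1$ near $0$.

\begin{Proposition}\label{prop:lift}
Let $G\colon Q\to\R$ be smooth, and let $S=S'\sqcup S''$ be a partition into closed subsets. Assume that $G$ has a non-degenerate fiberwise local extremum at every point of $Z$ near $S'$, and that $G$ is fiberwise regular at every point of $S''$. Then there is an invariant smooth function $g$ on $M_\tall$ such that:
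\begin{enumerate}[label=\rm(\arabic*)]
\item $g-G$ is supported in a neighborhood $\mathcal N$ of $S'$ in which the critical orbits of $g$ are the points of $Z$, and these are wells of $\pm g$;
\item every point of $S''$ is ephemeral; if its defining monomial is $z_0^2$ or $z_0z_1$, then it is non-degenerate, and its only non-elliptic block is hyperbolic or focus-focus, respectively.
\end{enumerate}
\end{Proposition}

\begin{proof}
We treat the part of $S'$ where $G$ has local minima; for the rest, change signs. By Proposition~\ref{prop:smooth}(2), the radial vector field $R$ of the $w$-plane is well defined near $S$. Choose a neighborhood $\mathcal N$ of $S'$, disjoint from $S''$, in which $G$ has non-degenerate fiberwise minima along $Z$, and such that $RG>0$ and $Rq>0$ on $\mathcal N\smallsetminus Z$. Let $\lambda_1,\lambda_2,\dots$ be a locally finite family of cutoffs that are supported in $\mathcal N$ and whose sum is positive on $S'$. The set where $R(\lambda_kq)<0$ lies in a compact subset of $\mathcal N\smallsetminus Z$. So there are $\epsilon_k>0$ with $\epsilon_kR(\lambda_kq)\geq-2^{-k-1}RG$ on $\mathcal N\smallsetminus Z$. Set
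\begin{equation}\label{eq:lift}
g:=G+\sum_k\epsilon_k\lambda_k\,q .
\end{equation}
Then $Rg>0$ on $\mathcal N\smallsetminus Z$. Near $Z$ the $\lambda_k$ are functions of $\Phi$, so at a point $p$ of $Z\cap\mathcal N$ we have
$$\Hess_pg=\Hess_pG+\Big(\sum\epsilon_k\lambda_k(p)\Big)\Hess_pq .$$
If $p$ is not exceptional, it is a well of both $G$ and $q$. If it is exceptional, then $\Hess_pG=0$, because $G$ is a function of $\Phi$ up to $O(|w|^2)=O(|z|^4)$, and the coefficient of $\Hess_pq$ is positive. In both cases $p$ is a well of $g$.

Near $s\in S''$ we have $g=G$. In a toric chart centered at $s$, Proposition~\ref{prop:smooth}(1) gives
$$g([1,0,z])=c(\Phi_H(z))+\Re(aP(z))+O(|z|^{N+1})$$
for some smooth $c$ and some $a\neq0$. Hence $s$ is ephemeral. If $N=2$, then after rotating $z_0$ and rescaling, the linearized action has moment map $(\Phi_H,\Im P)$. This is a product of blocks of the stated kind.
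\end{proof}

\section{Parabolic points}\label{sec:parabolic}

In this section we prove Theorem~\ref{thm:parabolic} and show that its restriction to tall points is necessary.

A critical point of a function on a manifold is a {\bf birth-death} point if, in suitable coordinates, the function is $x_1^3\pm x_2^2\pm\dots\pm x_m^2$ plus a constant. We need the following result.

\begin{Theorem}[Eliashberg--Mishachev]\label{thm:EM}
Let $W$ be a foliated manifold and let $A\subseteq W$ be closed. Let $G_0$ be a smooth function near $A$ whose leafwise critical points are all non-degenerate local minima. Then there is a smooth function on $W$ that agrees with $G_0$ near $A$ and whose leafwise critical points are all non-degenerate or birth-death points.
\end{Theorem}

This is a special case of the Extension Theorem in \cite[Section 1.1]{EM}, which builds on work of Igusa and Lurie \cite{Ig,Lu}. That theorem extends to $W$ every \emph{framed} function with such leafwise singularities that is given near $A$. A framing is a trivialization of the negative eigenspaces of the leafwise Hessians, so local minima carry the empty framing.

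\begin{proof}[Proof of Theorem~\ref{thm:parabolic}]
By Proposition~\ref{prop:smooth} we may identify $Q$ with the closed subset $\Delta_\tall\times\Sigma$ of
$$W:=(\ft^*\smallsetminus\Delta_\sh)\times\Sigma,$$
which we foliate by the copies of $\Sigma$. Let $\{\lambda_k\}$ be a locally finite family of cutoffs, in charts $(\Phi,w_k)$, whose sum is positive on $S$. Near $S$ the function $G_0:=\sum\lambda_k|w_k|^2$ is $|w|^2$ times a positive function of $\Phi$. Extend it smoothly to $W$. Its leafwise critical points near $S$ are non-degenerate local minima, so we may apply Theorem~\ref{thm:EM} with $A=S$. Call the resulting function $G$.

Having only non-degenerate and birth-death leafwise critical points is an open condition in the Whitney $C^3$ topology. The leafwise $2$-jets with zero differential and Hessian of rank one form a submanifold $\mathcal D$. By Thom's transversality theorem, we may assume that the leafwise $2$-jet of $G$ is transverse to $\mathcal D$ along $F\times\Sigma$ for every open face $F$ of $\Delta_\tall$, including its interior. No perturbation is needed near $S$, where the jet misses $\mathcal D$.

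By versality of the unfolding $x^3+\lambda x$, near a birth-death point over $\beta\in F$ there are fiberwise coordinates in which $G=x^3+\lambda(\Phi)x\pm y^2+c(\Phi)$. The jet lies in $\mathcal D$ exactly if $3x^2+\lambda=y=x=0$. So transversality means that $D_\beta\lambda$ does not vanish on $T_\beta F$. The corresponding point $p\in M$ has degree one, so $T_\beta F$ is the image of $D_p\Phi$. Therefore $p$ is parabolic.

Apply Proposition~\ref{prop:lift} with $S'=S$. Every critical point of the resulting function is a well of $g$, a Morse point of degree one, or parabolic. Points of the first two kinds are non-degenerate, as are the points that are not critical. Lemma~\ref{lem:flat} completes the proof.
\end{proof}

\begin{Example}\label{ex:fano}
Consider the Fano threefold
$$M=\big\{([u],[v])\in\CP^2\times\CP^2\ \big|\ u_0v_0^2+u_1v_1^2+u_2v_2^2=0\big\}.$$
Let $T=(S^1)^3/S^1$ act by $t\cdot(u_i,v_i)=(t_i^{-2}u_i,t_iv_i)$. We claim that every extension $g$ has a degenerate point that is short or exceptional, and hence is not parabolic.

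The connected submanifold $M_i:=\{v_i=0\}$ is a toric surface whose generic stabilizer is finite and contains the involution $t_i=-1$. Hence its tall orbits are exceptional. They form a connected set, homeomorphic to $\Phi(M_i)\cap\Delta_\tall$. At the fixed point $p=([1:0:0],[0:1:0])$ we have coordinates $(v_0,u_2,v_2)$, for which $\xi=(2,-1,-2)$. So $p$ is short, and in any local model $M_0$ and $M_2$ are the first and third coordinate hyperplanes.

Suppose that the claim is false. Then $p$ has purely elliptic type by \cite[Lemma 6.2]{ST1}. In a toric chart at $p$, the tall points of one of $M_0,M_2$ are wells of $g$ and those of the other are wells of $-g$. By Lemma~\ref{lem:stable} and connectedness, this holds for all their tall points. By symmetry, any two of $M_0,M_1,M_2$ have opposite signs in this sense, which is impossible.
\end{Example}

\section{Paintings and sections}\label{sec:paintings}

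The goal of this section is to prove Theorem~\ref{thm:criteria}. We first translate adapted paintings into sections of $Q\to\Delta_\tall$, which we identify with their images.

\begin{Lemma}\label{lem:sections}
Let $\mu$ be a Morse function on $\Sigma$ and let $S''$ be a union of components of $S$. The following are equivalent:
\begin{enumerate}[label=\rm(\arabic*)]
\item some painting of $M$ is adapted to $\mu$, with $S_\free=S''$;
\item there are disjoint continuous sections $\sigma_c$, indexed by the critical points of $\mu$, that miss $S''$ and are such that each other component of $S$ lies in $\sigma_c$ for some local extremum $c$.
\end{enumerate}
In this case the sections can be chosen to be smooth and to agree with $Z$ near $S\smallsetminus S''$.
\end{Lemma}

\begin{proof}
Assume (2). In a trivialization, the sections define a map from $\Delta_\tall$ to a configuration space of $\Sigma$. The homeomorphism group of $\Sigma$ is a fiber bundle over this configuration space, and $\Delta_\tall$ is contractible. So there is a trivialization $\varphi$ with $\varphi\circ\sigma_c\equiv c$ for all $c$, and $\varphi|_S$ satisfies (1).

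For the converse it suffices to show that every painting of $M$ extends to a trivialization $\varphi$, since we can then take $\sigma_c=\varphi^{-1}(c)$. Let $\varphi_t$ be a homotopy through paintings such that $\varphi_0$ extends. Since $\Phi|_S$ is proper and locally injective, being a painting is an open condition in the fine $C^0$ topology. Hence we may assume, without changing $\varphi_0$ or $\varphi_1$, that $\partial_t\varphi_t$ exists and is continuous. There are vector fields $X_{\beta,t}$ on $\Sigma$, smooth and depending continuously on $(\beta,t)\in\Delta_\tall\times[0,1]$, such that
$$X_{\Phi(s),t}(\varphi_t(s))=\partial_t\varphi_t(s)\quad\text{for all }s\in S .$$
Indeed, near a given $(\beta,t)$ the finitely many branches of $S$ are sent into disjoint disks, so we can use the Tietze extension theorem and bump functions on the disks; we then patch with a partition of unity in $(\beta,t)$. Composing an extension of $\varphi_0$ with the time-one flow gives an extension of $\varphi_1$.

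Finally, $S\cap\sigma_c$ is open and closed in $S$, and $\Phi$ embeds it as a closed subset of $\Delta_\tall$. Since $\Phi|_Z$ is a local diffeomorphism, a neighborhood of $S\cap\sigma_c$ in $Z$ is a smooth section over an open set, and it agrees with $\sigma_c$ over $\Phi(S\cap\sigma_c)$. Hence $\sigma_c$ can be approximated in the fine $C^0$ topology by smooth sections that agree with $Z$ near $S\cap\sigma_c$. Close approximations remain disjoint from each other and from the rest of $S$.
\end{proof}

\begin{Proposition}\label{prop:realize}
Assume that a painting of $M$ is adapted to $\mu$. Then $M$ has an extension for which the points of $S_\free$ are as in Proposition~\ref{prop:lift}(2) and all other tall points are non-degenerate. If $\mu$ has no saddle, these other points have purely elliptic type.
\end{Proposition}

\begin{proof}
Take smooth sections $\sigma_c$ as in Lemma~\ref{lem:sections}. Using a connection that is tangent to them, and then a diffeomorphism of $\Sigma$, we find a smooth trivialization $\varphi$ with $\varphi\circ\sigma_c\equiv c$. Apply Proposition~\ref{prop:lift} to $G:=\mu\circ\varphi$ and $S'':=S_\free$. Outside $\mathcal N\cup S_\free$, the critical points are Morse points of degree one, with the indices of the critical points of $\mu$. Now apply Lemmas~\ref{lem:well} and~\ref{lem:flat}.
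\end{proof}

We also use the following facts from \cite[Proposition 7.1]{ST1} and \cite[Section 1]{ST2}. If the tall singular points of an extension $g$ are non-degenerate or ephemeral, then each tall reduced space has a smooth structure for which the induced function $\overline g$ is Morse. Its local extrema are the critical orbits of purely elliptic type, and its saddles are the non-degenerate orbits with a hyperbolic block and connected stabilizer. There are no saddles exactly if the fibers of the extension are connected and $\Sigma=S^2$ \cite[Theorem 1.13]{ST2}.

\begin{proof}[Proof of Theorem~\ref{thm:criteria}]
In all three parts, sufficiency follows from Proposition~\ref{prop:realize} and the facts above. We prove necessity.

(1) Let $C\subset Q$ be the set of critical points of the Morse functions $\overline g$. These are the orbits in case (1) of Lemma~\ref{lem:stable}. By that lemma, $C$ is open and closed in the closed set of all critical orbits, and $\Phi\colon C\to\Delta_\tall$ is a local homeomorphism. Since this map is proper and $\Delta_\tall$ is convex, $C$ is a finite disjoint union of sections, and the index is constant on each one. Every exceptional orbit is critical, so each component of $S$ either lies in one of these sections or misses $C$. In the first case the section consists of local extrema, because saddles have degree one. In the second case all the points of the component have degree two. Let $\mu$ be one of the functions $\overline g$, transported to $\Sigma$ by a diffeomorphism, and apply Lemma~\ref{lem:sections}.

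(3) The functions $\overline g$ have no saddles, so each has exactly one local minimum and one local maximum. By uniqueness and compactness, these form two disjoint continuous sections $\sigma_-$ and $\sigma_+$. The sets $S\cap\sigma_\pm$ are closed in $S$. They are also open in $S$, because in a toric chart at a well all exceptional points are wells. Again we apply Lemma~\ref{lem:sections}.

(2) Argue as in (3). The points of $S_\free$ have degree two by Lemma~\ref{lem:stable}.
\end{proof}

\section{Connected fibers}\label{sec:connected}

In this section we prove Theorem~\ref{thm:connected}. The dimension enters only through the following lemma.

\begin{Lemma}\label{lem:avoid}
If $\dim T\leq2$, then for every $m$ there are $m$ disjoint continuous sections of $Q\to\Delta_\tall$ that miss $S$.
\end{Lemma}

\begin{proof}
Let $r\colon\ft^*\to\Delta$ be the nearest point retraction. The open set $r^{-1}(\Delta_\tall)$ is contractible, so its product with $\R^{2-\dim T}$ is homeomorphic to $\R^2$. Thus $\Delta_\tall$ is a retract of $\R^2$. Pull back $Q$ and $S$ to a bundle $\widehat Q\to\R^2$ and a closed subset $\widehat S$; it suffices to find the sections over $\R^2$. Locally over $\Delta_\tall$, the skeleton is contained in finitely many disjoint sections. Hence $\R^2$ is covered by open sets $U$ over which $\widehat Q$ has a trivialization with $\widehat S\subseteq U\times F$ for a finite set $F\subset\Sigma$.

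Cut $\R^2$ into a small central disk and thin concentric annuli, and cut each annulus into short sectors, so that the pieces are locally finite and each lies in such a set $U$. Order the pieces by going around each annulus in turn. Each piece after the first is a disk that meets the union of the previous ones in an arc of its boundary.

Over the first piece take constant sections that miss $F$. Identify a later piece with $J\times[0,1]$, where $J\times\{0\}$ is the arc over which the sections are already defined. There they form a path $\gamma$ in the configuration space of $m$ points in $\Sigma$. The configurations that meet $F$ have codimension two, so there is an arbitrarily small homotopy from $\gamma$ to a path $\gamma'$ of configurations that miss $F$. Define the sections by this homotopy on $J\times[0,\epsilon]$ and by $\gamma'$ on $J\times[\epsilon,1]$. On the first part they miss $\widehat S$ if $\epsilon$ and the homotopy are small, since $\widehat S$ is closed. On the second part they miss $\widehat S$ since they miss $F$.
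\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:connected}]
Assume that $\dim M\leq6$. Let $\mu$ be a Morse function on $\Sigma$ with one local minimum, one local maximum, and all its saddles on one level. Each regular level bounds a disk. The level of the saddles is a nested intersection of complements of two open disks. Hence all the level sets of $\mu$ are connected.

By Lemmas~\ref{lem:avoid} and~\ref{lem:sections}, some painting of $M$ is adapted to $\mu$ with $S_\free=S$. The extension given by Proposition~\ref{prop:realize} then equals $\kappa(\Phi)\,(\mu\circ\varphi)$ on $M_\tall$, where $\varphi$ is a trivialization and $\kappa>0$. Its tall singular points are non-degenerate or ephemeral. Each non-empty fiber is either a short orbit or has quotient homeomorphic to a level set of $\mu$. Since $T$ is connected, the fibers are connected.

For the second claim, by \cite[Theorem 1 and Example 1.12]{KT3} there is a compact eight-dimensional complexity one space with $\Sigma=S^2$ whose skeleton is homotopy equivalent to $S^2$ and whose paintings are not null-homotopic. Taking its product with a compact symplectic toric manifold multiplies $Q$ and $S$ by a polytope, and so gives examples with the same properties in all higher dimensions. On a connected skeleton, a painting that is adapted to the height function is either constant or misses the poles, and hence is null-homotopic. The claim follows from Theorem~\ref{thm:criteria}(3).
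\end{proof}

\section{The semitoric case}\label{sec:semitoric}

In this section we prove Theorem~\ref{thm:semitoric}. The new difficulty is to make the short points non-degenerate.

Assume for now that $M$ has a painting as in the theorem. By Lemma~\ref{lem:sections} there are disjoint sections $\sigma_-$ and $\sigma_+$ such that $S\smallsetminus S_\free=S_-\sqcup S_+$, where $S_\pm:=S\cap\sigma_\pm$. Since $S_\free$ is closed in $M/T$, the set $V_0:=\ft^*\smallsetminus\Phi(S_\free)$ is an open neighborhood of $\Delta_\sh$.

Over a subset of $V_0$, we call a pair $\sigma=(\sigma_-,\sigma_+)$ of disjoint continuous sections {\bf admissible} if $\sigma_\pm$ contains the part of $S_\pm$ over that subset. We call an invariant smooth function $g$ {\bf good} if:
\begin{itemize}
\item its Hessian is non-zero at each short point;
\item each tall fiber contains exactly two critical orbits, a well $\sigma_-(g)$ of $g$ and a well $\sigma_+(g)$ of $-g$; and
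\item the pair $\sigma(g):=(\sigma_-(g),\sigma_+(g))$ is admissible.
\end{itemize}
By \eqref{eq:freeze}, if $g_\tau$ is a smooth family of good functions then $g_{\tau\circ\Phi}$ is good.

\begin{Lemma}\label{lem:short}
After a homotopy through admissible pairs that is supported in $V_0$, we may assume that $\sigma=\sigma(g_1)$ over a neighborhood of $\Delta_\sh$ for some good function $g_1$.
\end{Lemma}

\begin{proof}
We first work in a short local model, with $\alpha\in\fh^\circ$ fixed. Let $B\subset\fh^*$ be a small convex neighborhood of $0$ and let $B_\tall$ be the convex set of tall values in $B$. By \ref{L3}, sections are maps $B_\tall\to\CP^1$. For small $\epsilon>0$ the point
$$\beta_0:=\epsilon\sum_{\xi_i>0}\xi_i\eta_i=\epsilon\sum_{\xi_j<0}|\xi_j|\eta_j$$
lies in $B_\tall$. By \ref{L1}, the skeleton consists of a sheet at $0\in\CP^1$ and a sheet at $\infty$, either of which may be empty. The first is given by the conditions
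$$\sum_{\xi_i>0,\ x_i=0}\xi_i>1\qquad\text{and}\qquad x_j>0\ \text{ whenever }\xi_j<0 .$$
So if it is non-empty, its image in $B_\tall$ is star-shaped about $\beta_0$. The same holds for the second. In particular, each sheet is connected, and so lies in $S_-$ or in $S_+$.

Let $\mathcal A$ be the space of admissible pairs over $B_\tall$, and let $\mathcal A_0\subset\mathcal A$ consist of the constant antipodal pairs. Precomposition with $\beta\mapsto\beta_0+t(\beta-\beta_0)$ is a strong deformation retraction of $\mathcal A$ onto the constant admissible pairs. Depending on whether two, one, or none of the sheets are non-empty, these form a point, a plane, or the configuration space of two points in $\CP^1$. Hence $\mathcal A$ strongly deformation retracts onto $\mathcal A_0$.

In the first two cases $\mathcal A_0$ is a point, and the good quadratic forms are the forms $\langle b,x\rangle$ for which $\langle b,\xi\rangle$ has a prescribed sign. In the third case we may take $\xi=(1,-1,0,\dots,0)$. Then $\mathcal A_0$ is a sphere, and an invariant quadratic form $k$ is good exactly if its restriction to $\C^2$ has distinct eigenvalues, in which case $\sigma(k)$ is its pair of eigenlines. So in all cases $k\mapsto\sigma(k)$ is a surjective submersion with convex fibers from the good quadratic forms to $\mathcal A_0$.

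We now prove the following inductive step. Let $E$ be a closed subset of the union of the short faces of dimension at most $j$, and assume that $\sigma=\sigma(g)$ near $E$ for a good function $g$. Let $D$ be a small compact subset of an open short face of dimension $j$. Then we can achieve the same property near $E\cup D$, without changing $\sigma$ or $g$ near $E$, by a homotopy that is supported close to $D$.

Choose a compact neighborhood $D'$ of $D$ in its face, and identify $M$ with a local model over $D'\times B\subset\fh^\circ\times\fh^*$. If $B$ is small, then $E\cap(D'\times B)=A\times\{0\}$ for a compact set $A$, and $g$ is defined over $O'\times B$ for a neighborhood $O'$ of $A$ in $D'$. Let $O\subset O'$ be a compact neighborhood of $A$. Regard $\sigma$ and $g$ as families $\sigma_\alpha$ and $g_\alpha(z)$, where $\alpha\in D'$. The functions
$$g^t_\alpha(z):=g_\alpha(0)+t^{-2}\big(g_\alpha(tz)-g_\alpha(0)\big)$$
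extend to a smooth family of good functions for $t\in[0,1]$, and $g^0_\alpha$ is a quadratic form plus a constant. Replace $g_\alpha$ by $g_\alpha^{t(\alpha)}$, and $\sigma_\alpha$ by its pair of sections, where $t=0$ near the frontier of $O$ in $D'$, and $1-t$ is supported in $O'\smallsetminus A$. Now $\sigma_\alpha\in\mathcal A_0$ near this frontier.

For $\alpha\notin O$, apply the deformation retraction to $\sigma_\alpha$, and then make the resulting map to $\mathcal A_0$ smooth by a small homotopy; neither step changes anything near $O$. By the previous paragraphs, $g$ extends from $O$ to $D'$ as a smooth family of good quadratic forms plus constants that induces these pairs. Altogether we obtain a homotopy $\sigma^\tau$ of admissible pairs over $D'\times B$ that is stationary for $\alpha$ near $A$, starts at $\sigma$, and ends at the pair of a good function that equals $g$ for $\alpha$ near $A$. Replace $\sigma(\beta)$ by $\sigma^{\tau(\beta)}(\beta)$, where $\tau$ is supported in the interior of $D'\times B$ and equals $1$ near $D\times\{0\}$. This completes the inductive step.

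Finally, suppose that the lemma has been achieved near the short faces of dimension less than $j$. Let $E$ be a small closed neighborhood of their union inside the union of the short faces of dimension at most $j$. Cover the rest of the latter union by a locally finite sequence of small compact sets $D$, and apply the inductive step to each in turn. The lemma follows by induction on $j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:semitoric}]
Assume that $M$ has a painting as in the theorem, and take $g_1$ as in Lemma~\ref{lem:short}. Below, $V\subseteq V_0$ denotes a neighborhood of $\Delta_\sh$ that we shrink as needed. By Lemma~\ref{lem:well}, we may assume that $\Phi^{-1}(V)$ is covered by toric charts for $g_1$ centered at short points. Interpolating by a function of $\Phi$, we may choose the function $q$ of Section~\ref{sec:key} so that $q=\mp g_1$ near $S_\pm$ over $V$. Give $Q$ the associated smooth structure.

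Over $V$ the sections $\sigma_\pm$ are smooth and agree with $Z$ near $S$. As in Lemma~\ref{lem:sections}, we can arrange this everywhere without changing them near $\Delta_\sh$. Moreover, the Hamiltonian flow of $g_1$, rescaled to have period one, is a smooth circle action on $Q$ over $V$. Indeed, away from $S$ it is induced by $\widetilde T$, and near $S$ it rotates the coordinate $w$.

Choose a smooth fiberwise metric on $Q$ that is invariant under this action over $V$. By uniformization with smooth parameters \cite{AB,EE}, and since $\Delta_\tall$ is contractible, there is a smooth fiberwise conformal trivialization $\varphi\colon Q\to\CP^1$ that sends $\sigma_-$ to $0$ and $\sigma_+$ to $\infty$. Let $g$ be the function on $M_\tall$ obtained by applying Proposition~\ref{prop:lift} to
$$G:=\frac{|\varphi|^2}{1+|\varphi|^2}\qquad\text{and}\qquad S'':=S_\free .$$
Its critical orbits are the wells of $\mp g$ along $\sigma_\pm$, and the points of $S_\free$, which are non-degenerate with a focus-focus block.

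Over $V$ the circle acts by rotating $\varphi$, and $g$ is invariant by \eqref{eq:lift}. Hence on each fiber over $V$ both $g$ and $g_1$ are functions of $|\varphi|$ with positive derivative for $0<|\varphi|<\infty$. Let $\kappa\colon\ft^*\to[0,1]$ be supported in $V$ and equal to $1$ near $\Delta_\sh$. By \eqref{eq:freeze}, the smooth function
$$(1-\kappa(\Phi))\,g+\kappa(\Phi)\,g_1\colon M\to\R$$
is good over $V$. By Lemma~\ref{lem:well}, it is a semitoric extension.

Conversely, let $g$ be an extension all of whose singular points are non-degenerate, and consider the adapted painting constructed in the proof of Theorem~\ref{thm:criteria}(1). Every short point has purely elliptic type \cite[Lemma 6.2]{ST1}. In a toric chart at such a point all the exceptional orbits are wells of $\pm g$. Hence $S_\free$ is closed in $M/T$. If $g$ is semitoric, then there are no saddles, so $\Sigma=S^2$ and we may take $\mu$ to be the height function. The points of $S_\free$ then have a focus-focus block, so their defining monomial is $z_0z_1$.

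Finally, assume that $M$ has a short point. A toric chart shows that the nearby reduced spaces contain no saddles. Since the saddles form sections, there are none anywhere. The only other points that could have a hyperbolic block are the points of $S_\free$ with defining monomial $z_0^2$. By \ref{L1} they form an open and closed subset of $S_\free$, whose image is open in $\Delta$. This image is also closed, and it misses $\Delta_\sh$, so it is empty. Therefore $g$ is semitoric.
\end{proof}

\begin{Example}\label{ex:flag}
Let $M$ be a generic coadjoint orbit of $PU(3)$, with the action of the maximal torus. Its moment image is a hexagon whose boundary is short. The skeleton has three components, which lie over the three long diagonals. Each of them accumulates at short orbits, so none can be free in Theorem~\ref{thm:semitoric}. Any two of the diagonals cross, so no painting sends all three components to the two poles. Therefore, every integrable system that extends the torus action on this flag manifold has a degenerate singular point.

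The same reasoning applies to the sections $\sigma_\pm$ in the proof of Theorem~\ref{thm:criteria}(3). It shows that every extension of $M$ as in Theorem~\ref{thm:connected} has a degenerate short point.
\end{Example}

\end{document}
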